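\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{application}[theorem]{Application}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}

\title{Prym varieties that are far from ordinary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

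\begin{abstract}
In characteristic $p$, the unramified abelian covers of a curve obtained from multiplication by $\ell^n$ on its Jacobian have Prym varieties which are asymptotically ordinary. We prove that this fails, for every curve, one step beyond the abelian case. Every curve of genus $g \geq 2$ has an infinite unramified tower of degree prime to $p$, whose Galois group is virtually an $\ell$-adic Heisenberg group, in which the non-ordinary part eventually accounts for at least $1/(25\sqrt{g+p})$ of the genus and the $a$-number grows linearly. If the curve has $p$-rank $0$ and one branch point is allowed, the failure is total: there is a Heisenberg tower in which the ratio of the $p$-rank to the genus tends to $0$. As a consequence of the first result, we bound from below the number of relations of the \'etale fundamental group of an arbitrary projective curve.
\end{abstract}

\maketitle

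\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X$ be a smooth projective connected $k$-curve of genus $g \geq 2$. Fix a prime $\ell \neq p$. For a curve $Y$, write $g_Y$, $f_Y$, and $a_Y$ for the genus, the $p$-rank, and the $a$-number. The Prym variety of a cover $Y \to X$ has dimension $g_Y-g$ and $p$-rank $f_Y-f_X$. So, for covers of large degree, the ratio $f_Y/g_Y$ measures how close the Prym is to being ordinary.

For unramified abelian covers of degree prime to $p$, ordinary Pryms are the rule. Nakajima proved that the Prym of each unramified $\ZZ/\ell$-cover of the generic curve is ordinary \cite{Nak}. Ozman and Pries proved the same for a generic curve of any given $p$-rank, including $p$-rank $0$, when $g \geq 3$ \cite{OP}. For an arbitrary curve, Raynaud's theta divisor \cite{Ray82} shows that $f_Y/g_Y \to 1$ in the maximal unramified abelian pro-$\ell$ tower; see also Tamagawa's limit theorem \cite{Tam}.

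Raynaud later discovered that every curve has an unramified solvable cover, of degree prime to $p$, which is not ordinary \cite[Theorem 2]{Ray00}. This leaves open the size of the phenomenon: is the non-ordinary part of a Prym always negligible, or can it be a substantial part of the whole? We show that it is substantial, for every curve, in the simplest non-abelian towers.

A \emph{Heisenberg tower} over $X$ is a sequence $\cdots \to Y_2 \to Y_1 \to X$ of connected Galois covers of $X$, whose degrees are prime to $p$ and unbounded, such that $\varprojlim \Gal(Y_n/X)$ has an open subgroup which is a central extension of some $\ZZ_\ell^r$ by a procyclic pro-$\ell$ group.

\begin{theorem}[See Theorem \ref{Tetale}] \label{Tintro1}
Let $X$ be any curve of genus $g \geq 2$. There is an unramified Heisenberg tower $(Y_n)$ over $X$ such that:
\begin{enumerate}
\item $\displaystyle \limsup_{n \to \infty} \frac{f_{Y_n}}{g_{Y_n}} < 1-\frac{1}{25\sqrt{g+p}}$;
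\item $\displaystyle \liminf_{n \to \infty} \frac{a_{Y_n}}{g_{Y_n}} >0$.
\end{enumerate}
\end{theorem}

Theorem \ref{Tintro1} applies in particular to the generic curve, and to the generic curves of each $p$-rank studied in \cite{OP}. The second theorem shows that the ordinary part of the Prym can be the negligible one.

\begin{theorem}[See Theorem \ref{Tzero}] \label{Tintro2}
Let $X$ be any curve of genus $g \geq 2$ and $p$-rank $0$, and let $c \in X(k)$. There is a Heisenberg tower $(Y_n)$ over $X$, of $\ell$-power degrees and unramified outside $c$, such that
\[\lim_{n \to \infty} f_{Y_n}/g_{Y_n}=0.\]
\end{theorem}

In characteristic $0$, the fundamental group of $X$ has $2g$ generators and one relation. In characteristic $p$, it is finitely presented \cite{ESS}, and the inequality $f_X \leq g$ forces a presentation on $2g$ generators to have at least $g$ relations. Theorem \ref{Tintro1} shows that, for fixed $p$, the true number exceeds $g$ by an unbounded amount.

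\begin{application}[See Corollary \ref{Crelations}] \label{Aintro}
For every curve $X$ of genus $g \geq 2$, each profinite presentation of $\pi_1(X)$ on $2g$ generators has more than $g+(g-1)/(25\sqrt{g+p})$ relations.
\end{application}

The paper is organized as follows. Section \ref{Stowers} attaches a Heisenberg tower to each N\'eron--Severi class of a Jacobian. The central characters of the tower are indexed by points of $\RR/\ZZ$, on which Frobenius acts as multiplication by $p$. Almost every orbit meets any given interval. It is therefore enough to find one interval on which a power of Frobenius has a large kernel.

Section \ref{Stwists} gives a lower bound for the number of sections of a fractional twist of a vector bundle, by lifting sections from a rational curve with $g$ elliptic tails. In Section \ref{Setale}, we apply it to the sheaf of locally exact differentials and prove Theorem \ref{Tintro1}. The square root arises as the standard deviation of a binomial distribution.

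Theorem \ref{Tintro2} is proved in Section \ref{Szero}, by a different method. When $X$ has $p$-rank $0$, a close approximation of a character by a fraction with $p$-power denominator produces a subsheaf whose cohomology is killed by a power of Frobenius. We show that successive approximations produce subsheaves which together have almost full rank.

Section \ref{Sapp} contains Application \ref{Aintro} and a comparison with earlier work. Section \ref{Sopen} lists some questions which we have not been able to answer.

\section{The $p$-rank and Heisenberg covers} \label{Stowers}

Let $C$ be a curve of genus $g \geq 2$ with a point $c$, Jacobian $J$, and Abel--Jacobi map $\iota: C \to J$ sending $c$ to $0$. Let $\theta \in \NS(J)$ be the principal polarization. For $\xi \in \NS(J)$, write $\deg \xi$ for the degree of $\iota^*\xi$; thus $\deg \theta=g$. Recall that $\iota^*: \Pic^0(J) \to \Pic^0(C)$ is an isomorphism.

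For $m$ prime to $p$, let $C_m=[m]^{-1}(\iota(C)) \subset J$. This is a connected unramified cover of $C$ of degree $m^{2g}$. When $W$ is a bundle on $C$ and $M$ is a bundle on $J$, the notation $W \otimes M$ on $C_m$ means the pullback of $W$ tensored with the restriction of $M$. The fiber of a sheaf $\cE$ at the origin of an abelian variety is denoted $\cE|_0$.

\subsection{Locally exact differentials}

Let $F$ denote the absolute Frobenius. Then $a_C$ is the dimension of the kernel of $F$ on $H^1(C,\cO)$, and $f_C$ is the dimension of the largest subspace on which $F$ is bijective.

The sheaf $B=F_*\cO_C/\cO_C$ is a vector bundle of rank $p-1$ with $\chi(B)=0$, and its formation commutes with \'etale pullback \cite[Section 4]{Ray82}. If $M$ is a line bundle on $C$ of finite order prime to $p$, then $F:H^0(M) \to H^0(M^p)$ is bijective. The sequence $0 \to M \to F_*(M^p) \to B \otimes M \to 0$ thus gives
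\begin{equation} \label{Ekernel}
\ker\bigl(F: H^1(C,M) \to H^1(C,M^p)\bigr) \simeq H^0(C,B \otimes M).
\end{equation}

\subsection{The tower attached to a N\'eron--Severi class} \label{Sconstruction}

Let $\lambda \in \NS(J)$ have degree $e \geq 0$. There is a unique line bundle $\Lambda$ of class $\lambda$ with $\iota^*\Lambda \simeq \cO(ec)$.

Let $N=\ell^n$. The bundle $[N]^*\Lambda$ has class $N^2\lambda$, so it has an $N$th root $\Lambda_n$. Two such roots differ by an element of $\Pic^0(J)[N]$, which is killed by $[N]^*$. Hence
\[M_n:=[N]^*\Lambda_n\]
does not depend on the choice. It has class $N^3\lambda$, and $M_n^N \simeq [N^2]^*\Lambda$.

The restriction of $M_n^N$ to $C_{N^2}$ is $\cO(eD)$, where $D$ is the fiber above $c$. Extracting an $N$th root and normalizing gives a smooth $\mu_N$-cover $Z_n \to C_{N^2}$, possibly disconnected. By the usual description of cyclic covers \cite[Section 3]{EV},
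\begin{equation} \label{Eeigen}
H^1(Z_n,\cO)=\bigoplus_{a \in \ZZ/N} H_a, \qquad H_a=H^1\bigl(C_{N^2},\, M_n^a(-\lceil ea/N \rceil D)\bigr).
\end{equation}

\begin{lemma} \label{Ltower}
There are connected components $Y_n$ of $Z_n$ which form a Heisenberg tower over $C$, of $\ell$-power degrees and unramified outside $c$.

Suppose further that $e=0$ and that $C \to X$ is an unramified Galois cover, of degree prime to $p$, whose group $\Gamma$ fixes $\lambda$. Then $(Y_n)$ is an unramified Heisenberg tower over $X$.
\end{lemma}

\begin{proof}
For the first claim, take $\Gamma$ to be trivial. In either case, $\Gamma$ acts on the variety $J$ compatibly with $\iota$, and it preserves $\Lambda$ by uniqueness. The Galois group of $C_{N^2} \to C/\Gamma$ consists of the automorphisms $\sigma$ of the variety $J$ which lie over an element of $\Gamma$ through $[N^2]$. Such a $\sigma$ descends through $[N]$ to an automorphism $\sigma'$, and $\sigma'^*\Lambda_n$ is another $N$th root of $[N]^*\Lambda$. Thus $\sigma^*M_n \simeq M_n$.

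Since $C_{N^2}$ is proper and connected and $\sigma$ preserves $eD$, it follows that $\sigma$ lifts to an automorphism of $Z_n$ commuting with $\mu_N$. So each component $Y_n$ is Galois over $C/\Gamma$, and $\Gal(Y_n/C)$ is a central extension of $J[N^2]$ by a subgroup of $\mu_N$.

Both $\Lambda_{n+1}^\ell$ and $[\ell]^*\Lambda_n$ are $N$th roots of $[\ell N]^*\Lambda$, so $M_{n+1}^\ell \simeq [\ell^2]^*M_n$. This yields a map $Z_{n+1} \to Z_n$, and the components can be chosen compatibly.
\end{proof}

\subsection{Orbits of Frobenius}

Frobenius maps $H_a$ to $H_{pa}$. Let $\gamma(a)$ be the dimension of the intersection of $H_a$ with the bijective part of $H^1(Z_n,\cO)$. Then
\begin{equation} \label{Egamma}
\gamma(pa)=\gamma(a) \leq \dim F^t(H_a) \quad \text{for all } t \geq 0.
\end{equation}
The components of $Z_n$ are isomorphic to one another, so
\begin{equation} \label{Eratio}
\frac{f_{Y_n}}{g_{Y_n}}=\frac{\sum_a \gamma(a)}{\sum_a \dim H_a}, \qquad \frac{a_{Y_n}}{g_{Y_n}}=\frac{\sum_a \dim \ker(F|H_a)}{\sum_a \dim H_a}.
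\end{equation}
By Riemann--Roch, $\dim H_a \geq (g-1)N^{4g}$. If $e=0$, then also $\dim H_a \leq (g-1)N^{4g}+1$.

\begin{lemma} \label{Lorbit}
Let $I \subset \RR$ be an interval of positive length. There is a constant $K$, independent of $n$, such that all but at most $K$ classes $a \in \ZZ/N$ satisfy $p^ia/N \in I+\ZZ$ for some $i \geq 0$.
\end{lemma}

\begin{proof}
The closure of $\{p^i\}$ in $\ZZ_\ell^*$ contains $1+\ell^v\ZZ_\ell$ for some $v \geq 1$. If $a/N$ has exact denominator $\ell^w$ with $w \geq v$, then its orbit in $\RR/\ZZ$ contains $a/N+\ell^{v-w}\ZZ$. This set meets $I$ when $w$ is large.
\end{proof}

\section{Fractional twists of vector bundles} \label{Stwists}

\subsection{The rank function}

The following is the continuous rank function of Barja, Pardini, and Stoppino \cite{BPS} and of Jiang and Pareschi \cite{JP}. Since we need it in characteristic $p$ and for classes which are not ample, we check its basic properties.

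\begin{definition}
Let $W$ be a vector bundle on $C$ and let $\xi \in \NS(J) \otimes \ZZ_{(p)}$. Choose $m$ prime to $p$ with $m^2\xi \in \NS(J)$. Define
\[h(W,\xi)=m^{-2g}\min_M h^0(C_m, W \otimes M),\]
where $M$ ranges over the line bundles on $J$ of class $m^2\xi$.
\end{definition}

The minimum is attained for general $M$. It does not depend on $m$. Indeed, each line bundle of class $(mm')^2\xi$ has the form $[m']^*M$, and
\[h^0(C_{mm'},W \otimes [m']^*M)=\sum_{P \in \Pic^0(J)[m']} h^0(C_m,W \otimes M \otimes P).\]

\begin{lemma} \label{Lcontinuous}
The function $h(W,\cdot)$ extends to a continuous function on $\NS(J) \otimes \RR$. If $\Lambda$ is a line bundle of class $\lambda$, then $h(W,\xi+\lambda)=h(W \otimes \iota^*\Lambda,\xi)$.
\end{lemma}

\begin{proof}
The second claim holds because $[m]^*\Lambda$ has class $m^2\lambda$. For the first, let $\eta$ be ample and choose $m$ suitable for both $\xi$ and $\eta$. A general translate of an effective divisor of class $m^2\eta$ cuts out a divisor of degree $m^{2g}\deg\eta$ on $C_m$. Therefore
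\[0 \leq h(W,\xi+\eta)-h(W,\xi) \leq \rk(W)\deg\eta.\]
Given $\xi \neq \xi'$, the class $t\theta+\xi-\xi'$ is ample for some $t>0$ in $\ZZ_{(p)}$ bounded by a constant times $\|\xi-\xi'\|$. Comparing both $h(W,\xi)$ and $h(W,\xi')$ with $h(W,\xi+t\theta)$ shows that $h(W,\cdot)$ is Lipschitz.
\end{proof}

\subsection{A lemma on elliptic curves}

\begin{lemma} \label{Lelliptic}
Let $r \geq 1$ and let $G$ be a semistable bundle of slope $x$ on an elliptic curve $E$, with $0<x<1/r$. For $P \in \Pic^0(E)$, consider the evaluation map $\Hom(P,G) \otimes P|_0 \to G|_0$ and let $U(P)$ be its image.
\begin{enumerate}
\item Each $U(P)$ has dimension $\deg G$. If $P_1, \ldots, P_r$ are distinct, the sum of the $U(P_j)$ is direct.
\item The subspaces $U(P)$, for $P$ in any infinite set, span $G|_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\dim \Hom(P,G)=\deg G$.

(1) Otherwise, there is a non-empty set $T \subset \{1, \ldots, r\}$ and a non-zero map $\phi$ from $A=\bigoplus_{j \in T}P_j$ to $G$ which kills a vector $v \in A|_0$ having no zero coordinate. Then $\phi$ extends to the bundle $A' \supset A$ of degree $1$ obtained by allowing a simple pole at $0$ in the direction $v$.

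Suppose $A'' \subset A'$ has positive degree. Then $A'' \cap A$ has degree $0$, so it is the sum of some of the $P_j$. Its fiber contains $v$, because $A'' \not\subset A$. Hence $A''$ has full rank. Thus $A'$ is stable of slope $1/|T|>x$, which contradicts $\phi \neq 0$.

(2) Suppose a hyperplane of $G|_0$ contains $U(P)$ for infinitely many $P$. Let $G' \subset G$ be the corresponding subsheaf of colength $1$. For these $P$, we have $\dim\Hom(P,G')>\deg G'$, so $\Hom(G',P) \neq 0$ by Serre duality. A bundle with no quotient of negative degree maps non-trivially to only finitely many $P$. So $G'$ has a quotient bundle of negative degree. Its kernel is a subsheaf of $G$ with smaller rank and with degree at least $\deg G$. This contradicts semistability.
\end{proof}

\subsection{Key degeneration result}

Write $z^+=\max(z,0)$ and let $\EE$ denote expectation.

\begin{proposition} \label{Pbinomial}
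Let $W$ be a vector bundle of rank $r$ on $C$ with $\chi(W)=-d$, where $0 \leq d<g$. Let $0<x<1/r$ and let $S$ be a binomial random variable with $g$ trials and success probability $rx$. Then
\[h(W,x\theta) \geq \EE\,(S-d)^+.\]
\end{proposition}

Riemann--Roch alone gives the lower bound $\EE(S-d)$, which is $0$ in the case we need.

\begin{proof}
By continuity, suppose that $x=b/m^2$ with $b \in \ZZ$ and $p \nmid m$. We need to show that
\begin{equation} \label{Egoal}
h^0(C_m,W \otimes M) \geq m^{2g}\,\EE\,(S-d)^+
\end{equation}
for all $M$ of class $b\theta$. The sections we use are the products $st$, where
\[P \in \Pic^0(J), \qquad s \in H^0(C,W \otimes \iota^*P), \qquad t \in H^0(J,M \otimes [m]^*P^{-1}).\]
The plan is to find enough independent products on a singular curve and then lift them.

\medskip
\noindent\textbf{The singular curve:}
Let $C^0$ consist of $\PP^1$, marked at $\infty$, with elliptic curves $E_1, \ldots, E_g$ attached by their origins at distinct points $z_1, \ldots, z_g \in k$. Its Jacobian is $J^0=\prod E_i$. The Abel--Jacobi map contracts $\PP^1$ to $0$ and identifies $E_i$ with the $i$th factor. Let $M^0=\boxtimes M_i$ with $\deg M_i=b$.

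Choose distinct $Q_{i1}, \ldots, Q_{ir} \in \Pic^0(E_i)$ and call them \emph{special}. Let $W^0$ restrict to $\bigoplus_j Q_{ij}^{-1}$ on $E_i$ and to $\cO(g-1-d) \oplus \cO(g-1)^{\oplus (r-1)}$ on $\PP^1$. Choose the gluing at $z_i$ so that each line $Q_{ij}^{-1}|_0$ projects isomorphically onto the first coordinate. Then $\chi(W^0)=-d$.

For $P=\boxtimes P_i \in \Pic^0(J^0)$, let $\nu(P)$ be the number of $i$ for which $P_i$ is special. We claim that
\begin{equation} \label{Ecomb}
h^0(C^0,W^0 \otimes \iota^*P)=(\nu(P)-d)^+.
\end{equation}
A section is determined by its restriction to $\PP^1$, which is a tuple of polynomials $(s_1, \ldots, s_r)$. Its value at $z_i$ must be zero if $P_i$ is not special, and must lie in the $j$th line if $P_i=Q_{ij}$. By interpolation at the $g$ points $z_i$, the polynomials $s_2, \ldots, s_r$ are determined by $s_1$. In turn, $s_1$ is an arbitrary polynomial of degree at most $g-1-d$ with $g-\nu(P)$ prescribed zeros. This proves \eqref{Ecomb}.

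\medskip
\noindent\textbf{Independent products:}
The bundle $G_i=[m]_*M_i$ has rank $m^2$ and degree $b$. It is semistable, because $[m]^*G_i$ is a sum of translates of $M_i$. By Lemma \ref{Lelliptic}, $G_i|_0$ has a basis in which each vector lies in some $U(P_i)$, and in which the chosen label $P_i$ is special for exactly $rb$ vectors. Taking tensor products gives a basis of $H^0(J^0[m],M^0)=\bigotimes_i G_i|_0$. Each member $v$ of this basis has a label $P_v \in \Pic^0(J^0)$ and is the restriction of a section $t_v$ of $M^0 \otimes [m]^*P_v^{-1}$. For uniformly random $v$, the integer $\nu(P_v)$ has the same distribution as $S$.

Consider the products $st_v$, where $s$ runs through a basis of $H^0(W^0 \otimes \iota^*P_v)$. The pullback of $C^0$ by $[m]$ contains $\PP^1 \times J^0[m]$, and there $st_v$ restricts to $s|_{\PP^1} \otimes v$. So these products are linearly independent. By \eqref{Ecomb}, their number is $m^{2g}\,\EE\,(S-d)^+$.

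\medskip
\noindent\textbf{Smoothing:}
Consider the stack of tuples $(C,c,W,M)$ with the given numerical invariants, where $(C,c)$ is a stable pointed curve of compact type. It is smooth over the moduli stack of such pointed curves. The locus where $C$ is smooth is therefore dense. This locus is irreducible, because the stack of bundles of fixed rank and degree on a smooth curve is irreducible. By upper semicontinuity, it suffices to prove \eqref{Egoal} at one point of the dense open set where the left side is minimal.

Choose a family over $R=k[[z]]$ with generic fiber in that open set and with special fiber $(C^0,\infty,W^0,M^0)$. Its Jacobian $\mathcal J$ is an abelian scheme over $R$, and the Abel--Jacobi map extends to the family.

\medskip
\noindent\textbf{Lifting:}
Over $\Pic^0(\mathcal J/R)$, the cohomology of $W \otimes \iota^*P$ is computed universally by a map of vector bundles $A^0 \to A^1$ with $\rk A^1-\rk A^0=d$. The pairs consisting of $P$ and a line in $H^0(W \otimes \iota^*P)$ form a closed subscheme $\mathcal Z$ of the bundle of lines in $A^0$, locally defined by $\rk A^1$ equations. So, at each closed point of the special fiber, $\mathcal Z$ has dimension at least
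\[(1+g+\rk A^0-1)-\rk A^1=g-d.\]
On the other hand, the set of $P$ with $\nu(P)=\nu>d$ has dimension $g-\nu$, and by \eqref{Ecomb} the fibers of $\mathcal Z$ above it have dimension $\nu-d-1$. Hence the special fiber of $\mathcal Z$ has dimension $g-d-1$. It follows that each of its closed points lies in the closure of the generic fiber.

After a finite extension of $R$, each of the finitely many pairs $(P_v,s)$ therefore lifts to $R$. Each $t_v$ lifts as well, being a section of a relatively ample line bundle on an abelian scheme. The lifted products are linearly independent because their reductions are. This proves \eqref{Egoal} on the generic fiber.
\end{proof}

\section{Non-ordinary Pryms of unramified covers} \label{Setale}

To obtain an unramified tower from Lemma \ref{Ltower}, we need a class $\lambda$ of degree $0$. To use Proposition \ref{Pbinomial}, we need a real multiple of $\lambda$ to agree with a suitable multiple of $\theta$ modulo $\NS(J)$. Both conditions can be met on a small cyclic cover of $X$.

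\begin{theorem} \label{Tetale}
Every curve $X$ of genus $g \geq 2$ has an unramified Heisenberg tower $(Y_n)$ with
\[\limsup_{n \to \infty} \frac{f_{Y_n}}{g_{Y_n}} < 1-\frac{1}{25\sqrt{g+p}} \qquad \text{and} \qquad \liminf_{n \to \infty}\frac{a_{Y_n}}{g_{Y_n}}>0.\]
\end{theorem}

\begin{proof}
\textbf{The tower:}
Let $u=2$ if $p$ is odd and let $u=3$ if $p=2$. Let $s \geq 0$ be minimal such that $g_0:=u^s(g-1)+1 \geq p+2$. Choose a connected unramified cyclic cover $C \to X$ of degree $u^{s+1}$. Let $C'$ be the intermediate curve of genus $g_0$. The genus of $C$ is $g_1=u(g_0-1)+1$. By the choice of $s$, we have $u(p+1)+1 \leq g_1 \leq \max(ug,\,u^2p+1)$. Hence
\begin{equation} \label{Egenus}
\max\bigl(9,\ 2(p-1)(u-1)\bigr) \leq g_1 \leq 5(g+p).
\end{equation}

Let $J$ be the Jacobian of $C$. Let $\theta' \in \NS(J)$ be the pullback, under the norm map, of the principal polarization of the Jacobian of $C'$. Then $\deg\theta=g_1$ and $\deg\theta'=ug_0=g_1+u-1$. The class
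\[\lambda=ug_0\,\theta-g_1\theta'\]
has degree $0$ and is fixed by $\Gal(C/X)$. By Lemma \ref{Ltower}, it defines an unramified Heisenberg tower $(Y_n)$ over $X$.

Let $B$ be the sheaf of locally exact differentials of $C$, and set $\varphi(y)=h(B,y\lambda)$ for $y \in \RR$. By Lemma \ref{Lcontinuous}, $\varphi$ is continuous, and it has period $1$ since $\iota^*\Lambda$ is trivial. The class of $M_n^a$ is $(N^2)^2 \cdot (a/N)\lambda$. So \eqref{Ekernel}, applied on $C_{N^2}$, gives
\begin{equation} \label{Elower}
\dim\ker(F|H_a)=h^0(C_{N^2},B \otimes M_n^a) \geq N^{4g_1}\varphi(a/N).
\end{equation}

\medskip
\noindent\textbf{A large value of $\varphi$:}
By \eqref{Egenus}, there is an integer $j$ for which $d=j(p-1)(u-1)$ lies between $g_1/4$ and $3g_1/4$. Let $y_0=j/g_1$ and $x=j(u-1)/g_1$. Then
\[y_0\lambda=x\theta+j(\theta-\theta').\]
The integral class $j(\theta-\theta')$ has degree $-j(u-1)$. By Lemma \ref{Lcontinuous}, $\varphi(y_0)=h(W,x\theta)$ for a bundle $W$ of rank $p-1$ with $\chi(W)=-d$. Since $(p-1)x=d/g_1$, Proposition \ref{Pbinomial} shows that $\varphi(y_0) \geq \EE\,(S-d)^+$, where $S$ is binomial with $g_1$ trials and mean $d$.

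The variance of $S$ is $\sigma^2=d(g_1-d)/g_1 \geq 3g_1/16>1$. Its fourth central moment is at most $3\sigma^4+\sigma^2 \leq 4\sigma^4$. H\"older's inequality gives $\EE|S-d| \geq \sigma^3/(4\sigma^4)^{1/2}=\sigma/2$. Therefore
\begin{equation} \label{Ephi}
\varphi(y_0) \geq \tfrac12\,\EE|S-d| \geq \sigma/4>\sqrt{g_1}/10.
\end{equation}

\medskip
\noindent\textbf{The $p$-rank:}
Choose an interval $I$ around $y_0$ on which $\varphi>\sqrt{g_1}/10$. By Lemma \ref{Lorbit}, \eqref{Egamma}, and \eqref{Elower}, all but a bounded number of $a \in \ZZ/N$ satisfy
\[\gamma(a) \leq N^{4g_1}\bigl(g_1-1-\sqrt{g_1}/10\bigr)+1.\]
Now \eqref{Eratio} and \eqref{Egenus} give
\[\limsup_{n \to \infty}\frac{f_{Y_n}}{g_{Y_n}} \leq 1-\frac{\sqrt{g_1}}{10(g_1-1)}<1-\frac{1}{10\sqrt{5(g+p)}}<1-\frac{1}{25\sqrt{g+p}}.\]

\medskip
\noindent\textbf{The $a$-number:}
Summing \eqref{Elower} over $a$ produces a Riemann sum, so
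\[\liminf_{n \to \infty}\frac{a_{Y_n}}{g_{Y_n}} \geq \frac{1}{g_1-1}\int_0^1\varphi(y)\,dy.\]
The integral is positive by \eqref{Ephi}, since $\varphi$ is continuous and non-negative.
\end{proof}

\section{Pryms with low $p$-rank} \label{Szero}

In this section, we fix $g \geq 2$ and set
\[\epsilon=1/(gp^g), \qquad \rho=1-(\epsilon/2)^g<1.\]

\subsection{Subsheaves which split under Frobenius}

Let $A$ be an abelian variety over an algebraically closed field of characteristic $p$, with a line bundle $L$ defining a principal polarization. Let $\cE$ be a vector bundle on $A$. For integers $t \geq 0$ and $b$, let $\cE^{t,b} \subset F^{t*}\cE$ be the subsheaf generated by the images of all maps $L^b \to F^{t*}\cE$. The fiber $(F^{t*}\cE)|_0$ is the $t$th Frobenius twist of $\cE|_0$. Define
\[U_{t,b}(\cE) \subset \cE|_0\]
to be the subspace whose twist is the image of $\cE^{t,b}|_0$.

\begin{definition}
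A pair $(t,b)$ is \emph{admissible} if $t=(g+1)s$ and $p^{gs}$ divides $b$, for some integer $s \geq 0$.
\end{definition}

\begin{lemma} \label{Ldescent}
Suppose $A$ has $p$-rank $0$ and dimension at most $g$. Let $(t,b)$ be admissible and let $G=F^t_*(L^b)$.
\begin{enumerate}
\item The bundle $F^{t*}G$ is a direct sum of copies of $L^b$.
\item Let $T_{t,b}(\cE)$ be the image of $\Hom(G,\cE) \otimes G \to \cE$. Then $F^{t*}T_{t,b}(\cE)=\cE^{t,b}$. In particular, the image of $T_{t,b}(\cE)$ in $\cE|_0$ is $U_{t,b}(\cE)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\mathrm{Fr}$ and $V$ for the relative Frobenius and the Verschiebung. Since the $p$-rank is $0$, the map $V^g$ kills $\ker(\mathrm{Fr})$, so it factors through $\mathrm{Fr}$. Hence $V^{gs}$ factors through $\mathrm{Fr}^s$, and $[p^{gs}]=V^{gs}\mathrm{Fr}^{gs}$ factors through $\mathrm{Fr}^t$.

Thus $K=\ker(\mathrm{Fr}^t)$ is contained in $A[b]$, which is the group scheme of translations preserving $L^b$. Since $K$ is finite, the pullbacks of $L^b$ under the addition and the projection $A \times K \to A$ are isomorphic. By flat base change, $F^{t*}G \simeq L^b \otimes H^0(K,\cO_K)$.

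(2) Part (1) shows that $F^{t*}T_{t,b}(\cE) \subset \cE^{t,b}$. The canonical bundle of $A$ is trivial, so duality for the finite flat map $F^t$ makes $F^{t*}$ right adjoint to $F^t_*$. Each map $L^b \to F^{t*}\cE$ therefore factors through $F^{t*}\psi$ for some $\psi:G \to \cE$. This gives the other inclusion.
\end{proof}

As $(t,b)$ ranges over the admissible pairs with $t=(g+1)s$, the fraction $b/p^t$ ranges over $p^{-s}\ZZ$. So we can choose admissible pairs $(t_1,b_1), (t_2,b_2), \ldots$ for which the intervals
\[I_j=\{\delta \in \RR \mid \epsilon/2 \leq p^{t_j}\delta-b_j \leq \epsilon\}\]
satisfy
\begin{equation} \label{Enested}
I_{j+1} \subset \bigl[\,b_{j+1}/p^{t_{j+1}},\ (b_{j+1}+1)/p^{t_{j+1}}\bigr] \subset I_j.
\end{equation}
Fix such a choice, and write $U_j$ and $T_j$ for $U_{t_j,b_j}$ and $T_{t_j,b_j}$.

\subsection{Products of supersingular elliptic curves}

We use two facts about an elliptic curve. Indecomposable bundles are semistable \cite{Ati}, and the Frobenius pullback of a semistable bundle is semistable \cite{MR}.

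\begin{lemma} \label{Lsplit}
Let $A$ be a supersingular elliptic curve and let $\cE$ be semistable with slope in $I_j$. Then $T_j(\cE)$ is a subbundle of rank at least $(\epsilon/2)\rk\cE$. Both $T_j(\cE)$ and $\cE/T_j(\cE)$ are semistable, with slopes in $[b_j/p^{t_j},(b_j+1)/p^{t_j}]$.
\end{lemma}

\begin{proof}
Write $(t,b)=(t_j,b_j)$. The bundle $\cF=F^{t*}\cE \otimes L^{-b}$ is semistable with slope $x \in [\epsilon/2,\epsilon]$. So $h^1(\cF)=0$ and $h^0(\cF)=x\rk\cF$.

We claim that $H^0(\cF) \otimes \cO \to \cF$ is injective and that its cokernel is a semistable bundle of slope $x/(1-x)$. It suffices to treat the case where $\cF$ is indecomposable. The cone of the map is the image of $\cF$ under the spherical twist by $\cO$, which is an autoequivalence of the derived category \cite{ST}. So the cone is indecomposable, and its rank is positive. On a curve, a complex is the sum of its shifted cohomology sheaves. Thus the cone is an indecomposable vector bundle in degree $0$, which proves the claim.

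By Lemma \ref{Ldescent}(2), $F^{t*}T_j(\cE)=H^0(\cF) \otimes L^b$. Local freeness and semistability descend under $F^t$. So $T_j(\cE)$ and $\cE/T_j(\cE)$ are semistable bundles, with slopes $b/p^t$ and $(b+x/(1-x))/p^t$.
\end{proof}

\begin{proposition} \label{Pproduct}
Let $(A,L)$ be a product of $g$ principally polarized supersingular elliptic curves. Let $\cE=\cE_1 \boxtimes \cdots \boxtimes \cE_g$, where each $\cE_i$ is semistable with slope in $I_w$. Then $U_1(\cE)+\cdots+U_w(\cE)$ has codimension at most $\rho^w\rk\cE$ in $\cE|_0$.
\end{proposition}

\begin{proof}
We use induction on $w$, starting from the trivial case $w=0$ with $I_0=\RR$. The subbundles $T_w(\cE_i) \subset \cE_i$ give a filtration of $\cE$ by subbundles
\[0=\cF_0 \subset \cF_1 \subset \cdots \subset \cF_{2^g}=\cE,\]
in which each graded piece is an exterior product with $i$th factor $T_w(\cE_i)$ or $\cE_i/T_w(\cE_i)$. The first piece is $\cF_1=\boxtimes_i T_w(\cE_i)$. Its rank is at least $(\epsilon/2)^g\rk\cE$, and $\cF_1|_0=U_w(\cE)$ by the K\"unneth formula.

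By Lemma \ref{Lsplit} and \eqref{Enested}, the factors of each graded piece are semistable with slopes in $I_{w-1}$. Let $j<w$. After applying $F^{t_j*}$ and tensoring with $L^{-b_j}$, each piece is an exterior product of semistable bundles of positive slope, so it has no higher cohomology. Hence $U_j(\cF_\nu)$, which is contained in $U_j(\cE)$, surjects onto $U_j(\cF_\nu/\cF_{\nu-1})$.

The codimension of $\sum_{j \leq w}U_j(\cE)$ is therefore at most the sum, over $\nu \geq 2$, of the codimensions of $\sum_{j<w}U_j(\cF_\nu/\cF_{\nu-1})$. By induction, this is at most $\rho^{w-1}(\rk\cE-\rk\cF_1) \leq \rho^w\rk\cE$.
\end{proof}

\subsection{Curves of $p$-rank $0$}

Let $X$ have genus $g$ and $p$-rank $0$. Apply Section \ref{Sconstruction} with $C=X$ and $\lambda=\theta$, and write $L$ for $\Lambda$. Thus $\iota^*L \simeq \cO(gc)$. For $a \in \ZZ$, let
\[\delta=a/N, \qquad \cE_a=[N^2]_*(M_n^a).\]
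The bundle $\cE_a$ has rank $N^{4g}$, and $F^*\cE_a \simeq \cE_{pa}$ because $[N^2]$ is \'etale. The pullback $[N^2]^*\cE_a$ is a sum of translates of $M_n^a$. So $\iota^*\cE_a$ is semistable of slope $g\delta$. By \eqref{Eeigen} and the projection formula,
\[H_a=H^1\bigl(X,\,\iota^*\cE_a(-\lceil g\delta \rceil c)\bigr).\]

\begin{proposition} \label{Pkill}
If $\delta \in I_w$, then $\gamma(a)$ is at most $2g-1$ times the codimension of $\sum_{j \leq w}U_j(\cE_a)$ in $\cE_a|_0$. For arbitrary $\delta$, we have $\gamma(a) \leq (2g-1)N^{4g}$.
\end{proposition}

\begin{proof}
For a coherent sheaf $G$ on $J$ and $i \geq 0$, set
\[H^{(i)}(G)=H^1\bigl(X,\,\iota^*F^{i*}G \otimes \cO(-\lceil p^ig\delta \rceil c)\bigr).\]
Since $p\lceil z \rceil \geq \lceil pz \rceil$, Frobenius induces maps $H^{(i)}(G) \to H^{(i+1)}(G)$, functorial in $G$. For $G=\cE_a$, these are the maps $F:H_{p^ia} \to H_{p^{i+1}a}$.

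Let $j \leq w$ and $G_j=F^{t_j}_*(L^{b_j})$. Since $0<p^{t_j}\delta-b_j \leq 1/(gp^g)$, we have
\[\lceil p^{t_j+i}g\delta \rceil=gb_jp^i+1 \quad \text{for } 0 \leq i \leq g.\]
By Lemma \ref{Ldescent}(1), for these $i$ the space $H^{(t_j+i)}(G_j)$ is a direct sum of copies of $H^1(X,\cO(-c))=H^1(X,\cO)$. The transition maps act on each copy as the Frobenius of $X$, whose $g$th power is zero. Thus $F^{t_j+g}$ kills $H^{(0)}(G_j)$. By functoriality, it kills the image of $H^{(0)}(G_j)$ in $H_a$ under every map $G_j \to \cE_a$.

Let $Q=\cE_a/\sum_{j \leq w}T_j(\cE_a)$. The functor $H^{(0)}$ is right exact, so the quotient of $H_a$ by all these images is $H^{(0)}(Q)$. By \eqref{Egamma}, $\gamma(a) \leq \dim H^{(0)}(Q)$.

Let $Q'$ be the quotient of $\iota^*Q(-\lceil g\delta \rceil c)$ by its torsion. Then $H^{(0)}(Q)$ is dual to $\Hom(Q',\Omega^1_X)$. The bundle $Q'$ is a quotient of a semistable bundle of slope greater than $-1$, so its invertible quotients have non-negative degree. A non-zero map $Q' \to \Omega^1_X$ therefore cannot vanish at $2g-1$ points. Hence
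\[\dim H^{(0)}(Q) \leq (2g-1)\rk Q' \leq (2g-1)\dim Q|_0.\]
By Lemma \ref{Ldescent}(2), $Q|_0$ is the quotient of $\cE_a|_0$ by $\sum_{j \leq w}U_j(\cE_a)$. The last claim is the case $w=0$.
\end{proof}

\begin{theorem} \label{Tzero}
Let $X$ be a curve of genus $g \geq 2$ and $p$-rank $0$, and let $c \in X(k)$. In the Heisenberg tower $(Y_n)$ attached to $\theta$, the ratio $f_{Y_n}/g_{Y_n}$ tends to $0$.
\end{theorem}

\begin{proof}
Fix $w \geq 1$. The main step is to prove that
\begin{equation} \label{Edecay}
\gamma(a) \leq (2g-1)\rho^wN^{4g} \quad \text{whenever } a/N \in I_w.
\end{equation}
The construction of $Z_n$ can be carried out \'etale locally in a family of pointed curves, and it yields a smooth proper family. The integer $\gamma(a)$ can only drop under specialization. So we may suppose that $(X,c)$ is the geometric generic point of a component of the $p$-rank $0$ stratum of the moduli space of pointed curves.

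By Achter and Pries, the closure in $\overline{\mathcal M}_g$ of each component of the $p$-rank $0$ stratum of $\mathcal M_g$ contains a curve of compact type whose Jacobian is a product of $g$ supersingular elliptic curves (apply \cite[Proposition 3.4]{AP} repeatedly). Hence $(J,L)$ extends over a discrete valuation ring $R$, with special fiber such a product. After extending $R$, the bundles $M_n$ and $\cE_a$ extend too. On the special fiber, $\cE_a$ is an exterior product of semistable bundles of slope $a/N$. So Proposition \ref{Pproduct} applies there.

For $j \leq w$, we have
\[\Hom(L^{b_j},F^{t_j*}\cE_a)=H^0\bigl(J,\,M_n^{\,p^{t_j}a-b_jN}\bigr).\]
The exponent is positive, so the line bundle is relatively ample and its sections commute with base change. Twist all the evaluation maps by powers of Frobenius so that they have the common target $(F^{t_w*}\cE_a)|_0$. Then the dimension of $\sum_{j \leq w}U_j(\cE_a)$, on either fiber, is the rank on that fiber of one matrix over $R$. Consequently, the bound of Proposition \ref{Pproduct} holds on the generic fiber. Now \eqref{Edecay} follows from Proposition \ref{Pkill}.

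By Lemma \ref{Lorbit} and \eqref{Egamma}, the bound in \eqref{Edecay} holds for all but $K$ classes $a \in \ZZ/N$, with $K$ independent of $n$. For the other classes, we use the last claim of Proposition \ref{Pkill}. Then \eqref{Eratio} gives
\[\frac{f_{Y_n}}{g_{Y_n}} \leq \frac{2g-1}{g-1}\Bigl(\rho^w+\frac KN\Bigr).\]
Let $n \to \infty$ and then let $w \to \infty$.
\end{proof}

Theorem \ref{Tintro2} follows from Lemma \ref{Ltower} and Theorem \ref{Tzero}.

\section{Application to the fundamental group} \label{Sapp}

\subsection{Generators and relations}

\begin{corollary} \label{Crelations}
Let $X$ be a curve of genus $g \geq 2$. If $\pi_1(X)$ has a profinite presentation with $d$ generators and $r$ relations, then
\[d-r<g-\frac{g-1}{25\sqrt{g+p}}.\]
\end{corollary}

\begin{proof}
Let $Y \to X$ be a connected unramified cover of degree $m$. By the Schreier formula, $\pi_1(Y)$ has a presentation with $m(d-1)+1$ generators and $mr$ relations. Hence
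\[f_Y=\dim\Hom(\pi_1(Y),\ZZ/p) \geq m(d-r-1)+1.\]
Since $g_Y-1=m(g-1)$, this says that $d-r-1 \leq (g-1)(f_Y-1)/(g_Y-1)$. Apply this to the tower of Theorem \ref{Tetale}.
\end{proof}

\subsection{Comparison with previous work}

By \cite[Theorem 4.1.1]{Ray82}, the line bundles $P$ of degree $0$ with $H^0(X,B \otimes P) \neq 0$ form a divisor. It contains $O(N^{2g-2})$ points killed by $N$, so only $O(N^{2g-1})$ of the $N^{2g}$ characters of $\Gal(X_N/X)$ have a Frobenius orbit which meets it. This is why $f_{X_N}/g_{X_N} \to 1$. Tamagawa proved limit formulas of this kind for abelian covers of pointed curves \cite{Tam}. Theorem \ref{Tetale} shows that the limit need not be $1$ for virtually nilpotent towers, whatever the base curve.

The idea of using theta groups to find non-ordinary covers is due to Raynaud \cite{Ray00}. It builds on his bundles without a theta divisor \cite{Ray82}. His theorem asserts the existence of one non-ordinary representation. In Theorem \ref{Tetale}, all but boundedly many of the spaces $H_a$ are affected, and the proportion lost decays only like $(g+p)^{-1/2}$. Line bundles on a Jacobian which are trivial on the curve, as in Section \ref{Setale}, also play the central role in geometric quadratic Chabauty \cite{EL}. For $W=\cO_C$, the bound in Proposition \ref{Pbinomial} is $x^g$; this case is studied in \cite{JP}.

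For a ramified cyclic cover, the dimensions of the eigenspaces of $H^1(\cO)$ give an upper bound for the $p$-rank, studied by Bouw \cite{Bou}. That bound does not explain Theorem \ref{Tzero}. Every $H_a$ has dimension at least $(g-1)N^{4g}$, while the genus of $Z_n$ is less than $gN^{4g+1}$ for large $n$. So the bound would allow the ratio $f_{Y_n}/g_{Y_n}$ to be as large as $(g-1)/g$.

\section{Open questions} \label{Sopen}

We do not know the true size of the $p$-rank in the unramified case.

\begin{question}
What is the infimum of $f_Y/g_Y$ over the connected unramified covers $Y$ of the generic curve of genus $g$? For fixed $p$, is it $1-O(g^{-1/2})$, so that Theorem \ref{Tintro1} has the correct order of magnitude?
\end{question}

The proof of Theorem \ref{Tintro2} uses the hypothesis on the $p$-rank twice: Frobenius is nilpotent on $H^1(X,\cO)$, and Lemma \ref{Ldescent}(1) holds. The latter fails for an ordinary Jacobian unless $p^t$ divides $b$.

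\begin{question}
Does Theorem \ref{Tintro2} hold for some curves of positive $p$-rank? For a curve of $p$-rank $0$, can the branch point be removed?
\end{question}

\end{document}
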